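\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title[Hodge spectral exponents in short intervals]{Hodge spectral exponents of isolated hypersurface singularities in short intervals}
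\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the Hodge spectral exponents of an arbitrary isolated hypersurface singularity in $\C^{n+1}$ with K.~Saito's continuous distribution, on every interval and with optimal error terms. It follows that convergence to this distribution, whenever it occurs, holds on all intervals much longer than $\mu^{-1/(n+1)}$. For a sequence with an arbitrary limit, we compute the largest multiple of the continuous distribution lying below the limit, in terms of ideals of higher derivatives. For reduced plane curves we determine all limits.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cO=\C\{x_0,\dots,x_n\}$, $n\geqslant1$, with maximal ideal $\fm$, and let $f\in\fm^2$ have an isolated critical point. We write $\mu$ for its Milnor number and $\mu'$ for that of a general hyperplane section. Teissier \cite{T1,T2} showed that
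\begin{equation}\label{eq:teissier}
(\mult f-1)\,\mu'\leqslant\mu,\qquad \mu'\leqslant\mu^{n/(n+1)}.
\end{equation}
Steenbrink's mixed Hodge structure on the vanishing cohomology \cite{St} attaches to $f$ its \emph{Hodge spectral exponents} $\alpha_1\leqslant\dots\leqslant\alpha_\mu$. These are rational numbers in $(0,n+1)$, placed symmetrically about the midpoint. K.~Saito \cite{KS} proposed to compare the probability measure $D_f=\frac1\mu\sum_i\delta_{\alpha_i}$ with the \emph{continuous distribution}, whose density is the convolution
\[
N_{n+1}=\mathbf 1_{[0,1)}*\dots*\mathbf 1_{[0,1)}\qquad(n+1\text{ factors}).
\]
Convergence of measures will always be weak convergence.

\begin{question}[K.~Saito]\label{Q1}
Along which sequences of singularities does $D_f$ tend to $N_{n+1}$?
\end{question}

Saito proved convergence for quasi-homogeneous singularities whose weights tend to zero, and for certain sequences of plane branches. Almir\'on and Schulze \cite{AS} proved it for non-degenerate singularities whose Newton diagrams are growing dilates of a fixed one. For branches, the question was settled by Alberich-Carrami\~nana, \`Alvarez Montaner and G\'omez-L\'opez.

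\begin{theorem}[\cite{AAG}]\label{thm:AAG}
Along a sequence of irreducible plane curves with characteristic $(e_0;\beta_1,\dots,\beta_g)$, one has $D_f\to N_2$ if and only if $\beta_g/\mu\to0$.
\end{theorem}

The same paper exhibits a sequence with a different limit, although its log-canonical thresholds tend to zero. Related recent work concerns upper bounds for the number of small exponents. Eriksson and Freixas i Montplet \cite{EF} prove that $N_{n+1}$ dominates $D_f$ in convex order for quasi-homogeneous $f$. For inequalities of Durfee type, see \cite{LYZ} and the references there.

An answer to Question \ref{Q1} only concerns intervals of fixed length, and only the sequences with limit $N_{n+1}$. We therefore consider two finer questions.

\begin{question}\label{Q2}
On how short an interval does $N_{n+1}$ predict the number of exponents?
\end{question}

\begin{question}\label{Q3}
If $D_f\to\nu$, what is the \emph{Saito weight} $\theta(\nu)=\max\{c\mid \nu\geqslant cN_{n+1}\}$, that is, the proportion of the exponents which follow the continuous distribution?
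\end{question}

Our answers use the following invariants. Here $e(\cdot)$ is the Hilbert--Samuel multiplicity, $e(\cO)=0$, and a bar denotes integral closure.

\begin{definition}
For $k\geqslant1$, let $J_k$ be the ideal generated by $f$ and its partial derivatives of order at most $k$, and put $\mu_k=e(J_k)$. For $k\geqslant3$ put
\[
\eps_k=\sup\bigl\{e(\fa^k)\bigm|\fa\text{ is $\fm$-primary and }f\in\overline{\fa^k}\bigr\},
\]
with $\eps_k=0$ if there is no such ideal.
\end{definition}

Since $f$ is integral over its Jacobian ideal, $\mu=\mu_1\geqslant\mu_2\geqslant\cdots$. We will see that $\eps_k$ is finite.

Our main result, Theorem \ref{thm:main}, states that for every $f$, every $k\geqslant3$ and every interval $I\subseteq[0,n+1]$,
\[
\#\{\alpha_i\in I\}\ \geqslant\ \eps_k\int_IN_{n+1}-C\Bigl(\frac{\mu|I|}k+\mu'\Bigr),
\]
where $C$ depends only on $n$. Both error terms are of optimal order. The theorem also contains an upper bound and a version with $\mu_k$. In Theorem \ref{thm:weight} we deduce the answer to Question \ref{Q3}:
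\[
\theta(\nu)=\lim_{k\to\infty}\limsup\frac{\mu_k}{\mu}=\lim_{r\to0}\frac{(n+1)!\,\nu([0,r])}{r^{n+1}}.
\]
The case $\theta=1$ extends Theorem \ref{thm:AAG} to all isolated hypersurface singularities. In that case Corollary \ref{cor:local} answers Question \ref{Q2}: the prediction is correct on all intervals much longer than $\mu^{-1/(n+1)}$, and this scale cannot be lowered in general. For reduced plane curves, Theorem \ref{thm:curves} also determines the remainder $\nu-\theta N_2$. We do not describe this remainder for $n\geqslant2$.

The proof cuts $\C^{n+1}$ successively by general elements of $\fa$ and compares twisted spectra on consecutive sections. Such comparisons have precedents in Teissier's conjecture on the minimal exponent \cite{DM} and in Steenbrink's formula for Yomdin series \cite{MS}. The walls we use are analogous to Libgober's faces of quasi-adjunction \cite{Li}.

\section{Logarithmic forms on a resolution}

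Inequalities between polynomials in $T$ are meant coefficientwise. We refer to \cite{La} for multiplier ideals and mixed multiplicities.

Let $W$ be smooth of pure dimension $d$ and projective over an affine variety. Let $\Delta$ be a reduced simple normal crossing divisor which supports a relatively ample divisor. For a real divisor $D$ supported on $\Delta$, let $Z(D)$ be the sum of the components of $\Delta$ whose coefficient in $D$ is an integer, and set
\[
\cK_\Delta(D)=\sum_{p=0}^d(-T)^p\bigl[\Omega_W^{d-p}(\log\Delta)(-\lceil D\rceil)\bigr]\in K(W)[T].
\]
We call $D$ \emph{principal} if it is a real combination of divisors of rational functions invertible outside $\Delta$.

For a compact effective divisor $Z$ and a class $\xi$, write $\chi(Z;\xi)=\chi(\cO_Z\otimes\xi)$. For another effective divisor $Z'$, put
\[
\chi(Z\cdot Z';\xi)=\chi(Z;\xi)-\chi(Z;\xi(-Z')).
\]
If $Z'$ is also compact, this is symmetric in $Z,Z'$, and
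\begin{equation}\label{eq:add}
\chi(Z+Z';\xi)=\chi(Z;\xi)+\chi(Z';\xi(-Z)).
\end{equation}
Let $G$ be a smooth divisor such that $\Delta+G$ is reduced with simple normal crossings. Write $\cK_G(D)$ for the direct image of the class attached to $(G,\Delta|_G,D|_G)$. The residue and restriction sequences give
\begin{equation}\label{eq:res}
\cK_{\Delta+G}(D)=\cK_\Delta(D)+\cK_G(D),\qquad
\cK_{\Delta+G}(D+G)=\cK_\Delta(D)+T\cK_G(D).
\end{equation}

\subsection{A positivity lemma}

We use the relative logarithmic Akizuki--Nakano theorem \cite[Cor.~2.1.2]{AMPW}, which goes back to Esnault and Viehweg \cite{EV}: if $L$ is a relatively ample $\mathbb Q$-divisor with fractional part supported on $\Delta$, then $H^i(W,\Omega^q_W(\log\Delta)(\lceil L\rceil-\Delta))=0$ for $i+q>d$. Taking for $L$ a small ample rational perturbation of $-D$, supported on $\Delta$, we get
\begin{equation}\label{eq:van}
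H^i\bigl(W,\Omega^q_W(\log\Delta)(-\lceil D\rceil)\bigr)=0\quad(i+q>d),\quad\text{if $D$ is principal and }Z(D)=0.
\end{equation}

\begin{lemma}\label{lem:pos}
Let $D$ be principal, and let $c\in\{1,2\}$. Write $Z(D)=Z_1+\dots+Z_c$ and assume that one of the $Z_j$ is compact. Suppose that there are rational functions $g_1,\dots,g_c$, invertible outside $\Delta$, such that $g_1$ has positive order along all components of $Z(D)$ and, if $c=2$, $g_2$ has positive order along those of $Z_1$ and negative order along those of $Z_2$. Let $S=Z_1\cap\dots\cap Z_c$. Then
\[
\chi(S,\cK_\Delta(D))=(1-T)^c\,\Psi
\]
for a polynomial $\Psi\geqslant0$ of degree at most $d-c$.
\end{lemma}

\begin{proof}
For small $\eta>0$, the divisors $D\pm\eta\Div g_j$ have no integer coefficient on $\Delta$. Their round-ups are the divisors $\lceil D\rceil+\sum_{j\in J}Z_j$, with $J\subseteq\{1,\dots,c\}$. Put $\mathcal L=\cO_S(-\lceil D\rceil)$. The Koszul resolution of $\cO_S$ and \eqref{eq:van} give
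\[
H^i(S,\Omega_W^q(\log\Delta)\otimes\mathcal L)=0\qquad(i+q>d).
\]
The residues of the forms $d\log g_j$ show that these forms are independent at each point of $S$. Hence the quotient $\cQ$ of $\Omega_W^1(\log\Delta)|_S$ by their span is locally free of rank $d-c$. The bundle $\Omega_W^{q+c}(\log\Delta)|_S$ contains $\wedge^q\cQ$, and the quotient is filtered by copies of $\wedge^{q+j}\cQ$ with $j\geqslant1$. By descending induction on $q$,
\begin{equation}\label{eq:Q}
H^i(S,\wedge^q\cQ\otimes\mathcal L)=0\qquad(i+q>d-c).
\end{equation}
The same holds with $-D$ in place of $D$.

The scheme $S$ is a projective local complete intersection with dualizing sheaf $\cO_S(K_W+Z(D))$. Moreover $\det\cQ=\cO_S(K_W+\Delta)$ and $\lceil D\rceil-\Delta+Z(D)=-\lceil-D\rceil$. So the Serre dual of $\wedge^q\cQ\otimes\mathcal L$ is $\wedge^{d-c-q}\cQ(-\lceil-D\rceil)$, and \eqref{eq:Q} also holds for $i+q<d-c$. Finally,
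\[
\cK_\Delta(D)|_S=(1-T)^c\sum_p(-T)^p[\wedge^{d-c-p}\cQ\otimes\mathcal L],
\]
whence $\Psi=\sum_ph^p(S,\wedge^{d-c-p}\cQ\otimes\mathcal L)\,T^p$.
\end{proof}

\subsection{Weights and Hodge spectral exponents}

In the case $c=1$ of the lemma, we call
\[
\omega(D)=\frac{\chi(Z(D);\cK_\Delta(D))}{1-T}\geqslant0
\]
the \emph{weight} of $D$. On a component $G$ of $Z(D)$, the bundle $\cQ$ is the logarithmic cotangent bundle of $G$. The Chern character of $\sum_p(-1)^p\wedge^{d-1-p}\cQ$ is $c_{d-1}(\cQ)$. Thus Riemann--Roch and the logarithmic Gauss--Bonnet formula give
\begin{equation}\label{eq:euler}
\omega(D)|_{T=1}=(-1)^{d-1}\sum_{G\subseteq Z(D)}\chi_{\rm top}(G^\circ),
\end{equation}
where $G^\circ$ is the complement in $G$ of the other components of $\Delta$.

Let $D$ move along a segment from $D_0$ to $D_1$ on which the weights are defined, with $Z(D_0)=Z(D_1)=0$. Assume that the coefficients passing through an integer are increasing. Then $\lceil D\rceil$ jumps by $Z(D)$ at each such passage, and \eqref{eq:add} gives
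\begin{equation}\label{eq:cross}
\chi\bigl(\lceil D_1\rceil-\lceil D_0\rceil;\cK_\Delta(D_0)\bigr)=(1-T)\sum_{D\in[D_0,D_1]}\omega(D).
\end{equation}

\begin{theorem}[{Steenbrink \cite[\S\S2--3]{St}}]\label{thm:steenbrink}
Let $W$ be an embedded resolution of an isolated singularity $f$ in $d\geqslant1$ variables which is an isomorphism outside the origin, and let $\Delta$ be the support of $\Div f$. For $0<\alpha<1$, the multiplicity of $p+\alpha$ as an exponent of $f$ is the coefficient of $T^p$ in $\omega(\alpha\Div f)$.
\end{theorem}

To match this with the usual formulation, take $g_1=f$. Then $\wedge^q\cQ$ is the restriction of the sheaf of relative logarithmic $q$-forms. The cohomology of these forms on the special fibre of a normalized base change computes $\operatorname{Gr}_F^q$ of the nearby cohomology. The non-trivial eigensheaves of the structure sheaf of that fibre are the sheaves $\cO_{Z(\alpha\Div f)}(-\lceil\alpha\Div f\rceil)$. For $p=0$ one obtains the formula \cite{Bu}
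\begin{equation}\label{eq:budur}
\#\{\alpha_i\leqslant r\}=\dim\cO/\cJ(f^r)\qquad(0<r<1).
\end{equation}

\section{The averaged densities \texorpdfstring{$\rho_d$}{}}

Fix an $\fm$-primary ideal $\fa$. By finite determinacy we may assume that $f$ is a polynomial. We work over an affine neighbourhood of $0$ in which $f=0$ has no other singular point. Let $Y$ be a log resolution of $f\fm\fa$ obtained by blowing up centres over $0$, with exceptional divisor $E=\sum E_i$. Choose a general linear form $\ell$ and general linear combinations $a_1,\dots,a_n$ of generators of $\fa$. On $Y$ write
\[
\Div f=F+\sum b_iE_i,\qquad\Div a_j=A_j+\sum c_iE_i,\qquad\Div\ell=H+\sum\ell_iE_i.
\]
By Bertini's theorem, $E+F+H+\sum A_j$ has simple normal crossings. Put $Y_{n+1}=Y$ and $Y_{d-1}=Y_d\cap A_{d-1}$. Then $Y_d$ is smooth of dimension $d$, and we give it the boundary $\Delta_d=(E+F+H)|_{Y_d}$.

For $(\alpha,\delta)\in(0,1)^2$, let $\omega_d(\alpha,\delta)$ be the weight of $\alpha\Div f+\delta\Div\ell$ on $(Y_d,\Delta_d)$. It vanishes outside the finitely many \emph{walls} $b_i\alpha+\ell_i\delta\in\Z$. Distinct walls meet at rational points, and between these points the weight is constant along each wall. For irrational $\alpha$ we define
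\[
\sum_{p\in\Z}\rho_d(p+\alpha)\,T^p=\sum_{0<\delta<1}\frac{b_i}{\ell_i}\,\omega_d(\alpha,\delta),
\]
where $b_i/\ell_i$ belongs to the wall through $(\alpha,\delta)$. Thus $\rho_d$ is a non-negative step function supported on $[0,d]$. Statements about it are meant at irrational points.

For irrational $\delta$, let $\sigma_d^\delta$ be the discrete measure on $\R\setminus\Z$ whose mass at $p+\alpha$ is the coefficient of $T^p$ in $\omega_d(\alpha,\delta)$. The vertical extent of a piece of wall is $b_i/\ell_i$ times its horizontal extent, so for every interval $I$
\begin{equation}\label{eq:fubini}
\int_0^1\sigma_d^\delta(I)\,d\delta=\int_I\rho_d.
\end{equation}

In this section we prove the following two statements.

\begin{proposition}\label{prop:density}
The sum $M_d=\sum_{p\in\Z}\rho_d(r+p)$ does not depend on $r$, and $M_{n+1}=\mu+\mu'$. For every interval $I$,
\[
\Bigl|\#\{\alpha_i\in I\}-\int_I\rho_{n+1}\Bigr|\leqslant4(n+1)\mu'.
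\]
\end{proposition}

\begin{theorem}\label{thm:recursion}
Suppose that $f\in\overline{\fa^k}$. Then $\rho_1\geqslant k\,e(\fa)$ on $(0,1)$ and, for $2\leqslant d\leqslant n+1$,
\[
\rho_d(r)+\rho_{d-1}(r)+\rho_{d-1}(r-1)\ \geqslant\ k\int_{r-1}^r\rho_{d-1}.
\]
\end{theorem}

\subsection{Proof of Proposition \ref{prop:density}}

For irrational $\alpha$, the coefficient of $E_i$ is an integer for exactly $\ell_i$ values of $\delta\in(0,1)$. So \eqref{eq:euler} gives $M_d=(-1)^{d-1}\sum b_i\chi_{\rm top}(E_i^\circ\cap Y_d)$, where $E_i^\circ$ is taken with respect to $E+F+H$. Apply A'Campo's formula \cite{AC} to $f$ and $f|_{\ell=0}$, and then to $\ell$ and $\ell|_{f=0}$. The Milnor fibres of both restrictions are bouquets of $\mu'$ spheres of dimension $n-1$. Hence
\[
(-1)^n\sum b_i\chi_{\rm top}(E_i^\circ)=\mu+\mu',\qquad(-1)^n\sum\ell_i\chi_{\rm top}(E_i^\circ)=\mu'.
\]
The first equality computes $M_{n+1}$. The second says that $\sum_\delta\omega_{n+1}(\alpha,\delta)|_{T=1}=\mu'$.

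Put $\Delta=\Delta_{n+1}$. Off the walls, define $P_p$ by
\[
(1-T)\sum_pP_p(\alpha,\delta)T^p=\chi\bigl(\lceil\alpha\Div f+\delta\Div\ell\rceil-\Delta;\cK_\Delta(\Delta)\bigr).
\]
By \eqref{eq:cross}, crossing a wall upwards or to the right adds its weight to $\sum P_pT^p$. Let $0<\alpha<\alpha'<1$ be irrational and let $I=(p+\alpha,p+\alpha')$. Then
\[
0\leqslant P_p(\alpha,\delta)-P_p(\alpha,0^+)\leqslant\mu',\qquad
\int_0^1\bigl(P_p(\alpha',\delta)-P_p(\alpha,\delta)\bigr)d\delta=\int_I\rho_{n+1},
\]
and the first bound also holds for $\alpha'$.

At $\delta=0^+$ the round-up is $\lceil\alpha\Div f\rceil+H$. By the second formula of \eqref{eq:res} and Theorem \ref{thm:steenbrink}, the difference $P_p(\alpha',0^+)-P_p(\alpha,0^+)$ is $\#\{\alpha_i\in I\}$ plus the number of exponents of $f|_{\ell=0}$ in $I-1$. The latter number is at most $\mu'$, so
\[
\Bigl|\#\{\alpha_i\in I\}-\int_I\rho_{n+1}\Bigr|\leqslant2\mu'.
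\]
By approximation this holds for every interval $I\subseteq(p,p+1)$. Since $\int\rho_{n+1}\geqslant\mu$, it follows that at most $2(n+1)\mu'$ exponents are integers. Cutting an arbitrary interval at the integers finishes the proof.\qed

\subsection{Proof of Theorem \ref{thm:recursion}}

The hypothesis gives $b_i\geqslant kc_i$. On $(0,1)$ we therefore have
\[
\rho_1=\sum b_i(E_i\cdot Y_1)\geqslant k\sum c_i(E_i\cdot Y_1)=k\,e(\fa).
\]

Now let $d\geqslant2$. We work on $Y_d$, with $a=a_{d-1}$, $A=Y_{d-1}$ and $\Delta=\Delta_d+A$. Put $Z_\fa=\sum c_iE_i$, so that $\Div a=A+Z_\fa$, and consider the divisors
\[
D(\alpha,\gamma,\delta)=\alpha\Div f+\gamma\Div a+\delta\Div\ell.
\]
If $D=D(\alpha,0,\delta)$ with $(\alpha,\delta)\in(0,1)^2$, and $Z$ is the exceptional part of $Z(D)$, then \eqref{eq:res} gives
\begin{align}
\chi(Z;\cK_\Delta(D+A))&=(1-T)\bigl(\omega_d+T\omega_{d-1}\bigr)(\alpha,\delta),\label{eq:A1}\\
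\chi(Z\cdot A;\cK_\Delta(D))&=(1-T)^2\,\omega_{d-1}(\alpha,\delta).\label{eq:A2}
\end{align}
We will bound from both sides the average over $\delta$ of
\[
V(\alpha,\delta)=\sum_{0<\gamma<1}\omega\bigl(D(\alpha,\gamma,\delta)\bigr).
\]

\medskip
\noindent1) \emph{The lower bound.} Fix an irrational $\delta$ and omit it from the notation. For $(\alpha,\delta)$ off the walls, \eqref{eq:cross} gives
\[
(1-T)V(\alpha)=\chi\bigl(Z_\fa;\cK_\Delta(D+A)\bigr),\qquad D=D(\alpha,0,\delta).
\]
When $\alpha$ increases through a wall, the right side changes by $-\chi(Z\cdot Z_\fa;\cK_\Delta(D+A))$. Since $A+Z_\fa$ is the divisor of a function, this equals $\chi(Z\cdot A;\cK_\Delta(D))$. By \eqref{eq:A2},
\begin{equation}\label{eq:V}
V(\alpha)=V(0^+)+(1-T)S(\alpha),\qquad S(\alpha)=\sum_p\sigma_{d-1}^\delta\bigl((p,p+\alpha)\bigr)T^p.
\end{equation}

Put $D_0=\delta\Div\ell+A$. At $\alpha=0^+$ and at $\alpha=1^-$, the class $\cK_\Delta(D+A)$ equals $\cK_\Delta(D_0+F)$ and $\cK_\Delta(D_0)$ respectively. Formula \eqref{eq:res} with $G=F$ gives
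\[
\cK_\Delta(D_0+F)-T\cK_\Delta(D_0)=(1-T)\cK_{\Delta-F}(D_0).
\]
Apply \eqref{eq:cross} to the boundary $\Delta-F$ and the divisors $D(0,\gamma,\delta)$, $0<\gamma<1$. It shows that $\chi(Z_\fa;\cK_{\Delta-F}(D_0))=(1-T)V^0$ with $V^0\geqslant0$. Hence
\[
V(0^+)-TV(1^-)=(1-T)V^0.
\]
With \eqref{eq:V} this yields $V(0^+)=V^0+TS(1)$, and so
\[
V(\alpha)\geqslant S(\alpha)+T\bigl(S(1)-S(\alpha)\bigr).
\]
The coefficient of $T^p$ on the right is $\sigma_{d-1}^\delta((p+\alpha-1,p+\alpha))$. By \eqref{eq:fubini},
\begin{equation}\label{eq:lower}
\int_0^1V(\alpha,\delta)\,d\delta\ \geqslant\ \sum_pT^p\int_{p+\alpha-1}^{p+\alpha}\rho_{d-1}.
\end{equation}

\medskip
\noindent2) \emph{The walls in the $(\gamma,\delta)$-plane.} From now on fix an irrational $\alpha\in(0,1)$ and put $R_d=\sum_p\rho_d(p+\alpha)T^p$. The weights of $D(\alpha,\gamma,\delta)$ depend only on $(\gamma,\delta)\in\R^2/\Z^2$. The walls of $E_i$ are the lines $c_i\gamma+\ell_i\delta\in\Z-b_i\alpha$. We say that $E_i$ and its walls have \emph{slope} $c_i/\ell_i$, and that $H$ has slope $0$.

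For all but finitely many $\gamma\in\R/\Z$, the circle $\{\gamma\}\times\R/\Z$ meets these walls away from their intersections and from $\delta=0$. For $s>0$, let $v_s(\gamma)$ be the total weight of the points where it meets walls of slope greater than $s$. Then
\[
u(\gamma)=\int_0^\infty v_s(\gamma)\,ds
\]
is the sum of the weights on the circle, each multiplied by its slope. As in \eqref{eq:fubini},
\begin{equation}\label{eq:uV}
\int_0^1u(\gamma)\,d\gamma=\int_0^1V(\alpha,\delta)\,d\delta.
\end{equation}
Since $\alpha$ is irrational, all the $E_i$ having a wall through a given point $(0,\delta_0)$ have the same ratio $b_i/\ell_i$. Their slopes are at most $b_i/(k\ell_i)$. Just to the right of that point their total weight is $(\omega_d+T\omega_{d-1})(\alpha,\delta_0)$, by \eqref{eq:A1}. As weights are non-negative,
\begin{equation}\label{eq:u0}
k\,u(0^+)\leqslant R_d+TR_{d-1}.
\end{equation}

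\medskip
\noindent3) \emph{The variation of $u$.} Let $s>0$ be rational and different from all slopes. Consider a point $(\gamma_0,\delta_0)$, with divisor $D$ and class $\cK=\cK_\Delta(D)$. Let $Z_+$ be the sum of the exceptional components of $Z(D)$ of slope greater than $s$. Let $Z_-$ be the sum of the components of $Z(D)$ of slope less than $s$; it may contain $H$.

We compute the contribution of this point to $(1-T)(v_s(\gamma_0^+)-v_s(\gamma_0^-))$. It is zero if $Z_+=0$, so assume $Z_+\neq0$. Moving upwards just to the right of the point, we cross the walls of $Z_+$ before those of $Z_-$. Just to the left, the order is reversed. We will apply Lemma \ref{lem:pos} with $c=2$, $g_1=a\ell$ and $g_2=a^q/\ell^{qs}$, where $q$ is the denominator of $s$.

If $\gamma_0\notin\Z$, the contribution is, by \eqref{eq:add},
\[
\chi(Z_+;\cK)-\chi(Z_+;\cK(-Z_-))=\chi(Z_+\cdot Z_-;\cK)=(1-T)^2\Psi,\qquad\Psi\geqslant0.
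\]

If $\gamma_0=0$, then $\delta_0$ is irrational, so $Z_-$ is exceptional and $Z(D)=A+Z_++Z_-$. To the right of the point the round-up has also increased by $A$. The contribution is
\begin{align*}
\chi(Z_+;\cK(-A))-\chi(Z_+;\cK(-Z_-))&=\chi\bigl(Z_-\cdot(Z_++A);\cK\bigr)-\chi\bigl((Z_++Z_-)\cdot A;\cK\bigr)\\
&=(1-T)^2\bigl(\Psi-\omega_{d-1}(\alpha,\delta_0)\bigr),\qquad\Psi\geqslant0.
\end{align*}
The first equality comes from the identity
\[
(1-x)(z-y)=(1-y)(1-xz)-(1-xy)(1-z)
\]
for the classes $x,y,z$ of $\cO(-Z_+),\cO(-Z_-),\cO(-A)$. The second comes from Lemma \ref{lem:pos} and \eqref{eq:A2}. Here $Z_+\neq0$ forces $s<b_i/(k\ell_i)$.

The jumps of the periodic function $v_s$ add up to zero. Hence the sum of the polynomials $\Psi$ over the points with $0<\gamma_0<1$ is at most the sum of $\omega_{d-1}(\alpha,\delta_0)$ over the $\delta_0$ with $s<b_i/(k\ell_i)$. Integrating over $s$, we obtain for $0<\gamma<1$
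\[
u(\gamma)=u(0^+)+(1-T)\Theta(\gamma),\qquad0\leqslant\Theta(\gamma)\leqslant R_{d-1}/k.
\]
By \eqref{eq:u0} it follows that $k\,u(\gamma)\leqslant R_d+TR_{d-1}+R_{d-1}$. Together with \eqref{eq:uV} and \eqref{eq:lower}, this proves the theorem.\qed

\section{Hodge spectral exponents in an arbitrary interval}

We can now prove the main result. The letter $C$ denotes constants depending only on $n$.

\begin{theorem}\label{thm:main}
Let $f\in\C\{x_0,\dots,x_n\}$ define an isolated singularity and let $k\geqslant3$. Let $(e,\eta)$ be either of the pairs
\[
\Bigl(\eps_k,\ \frac1k\Bigr),\qquad\Bigl(\mu_k,\ \frac{\log k}k\Bigr).
\]
Then, for every interval $I\subseteq[0,n+1]$,
\[
-C\bigl(\eta\mu|I|+\mu'\bigr)\ \leqslant\ \#\{\alpha_i\in I\}-e\int_IN_{n+1}\ \leqslant\ (\mu-e)|I|+C\bigl(\eta\mu|I|+\mu'\bigr).
\]
\end{theorem}

To pass from $\eps_k$ to $\mu_k$ we use multiplier ideals as approximate roots of an ideal, following Demailly, Ein and Lazarsfeld \cite{DEL}.

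\begin{lemma}\label{lem:roots}
For $k\geqslant1$, $K\geqslant3$ and $L=(n+1)^2K$, we have $\eps_K\geqslant\mu_k-(1-1/L)^{k-1}\mu$.
\end{lemma}

\begin{proof}
We may assume that $\eps_K$ is finite. It suffices to show that
\begin{equation}\label{eq:step}
\eps_K\geqslant\mu_j-L(\mu_j-\mu_{j+1})\qquad(j\geqslant1),
\end{equation}
since this reads $\mu_{j+1}-\eps_K\leqslant(1-1/L)(\mu_j-\eps_K)$ and can be iterated. We may also assume that $\fb=J_j$ is proper, hence $\fm$-primary.

Take a log resolution on which $\fb$ generates $\cO(-Z)$. For an exceptional prime divisor $G$ with valuation $v$ and log discrepancy $A(v)$, put $n_v=(-Z)^n\cdot G\geqslant0$. For an ideal $\mathfrak c$ of finite colength, $\langle\mathfrak c\rangle=\sum n_vv(\mathfrak c)$ is the mixed multiplicity $e(\fb,\dots,\fb,\mathfrak c)$. Let $B=\sum n_vA(v)$.

Suppose $n_v>0$ and choose general $g_0,\dots,g_n\in\fb$. The functions $g_i/g_0$, $i\geqslant1$, are algebraically independent on $G$. So
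\[
dg_0\wedge\dots\wedge dg_n=g_0^{n+1}\,d\log g_0\wedge d(g_1/g_0)\wedge\dots\wedge d(g_n/g_0)
\]
has order $(n+1)v(\fb)-1$ along $G$. The Jacobian determinant of the $g_i$ therefore has value $(n+1)v(\fb)-A(v)$. It lies in $J_{j+1}^{n+1}$, so $v(J_{j+1})\leqslant v(\fb)-A(v)/(n+1)$. As $\fb\subseteq J_{j+1}$, we get
\begin{equation}\label{eq:B}
\mu_{j+1}\leqslant\langle J_{j+1}\rangle\leqslant\mu_j-\frac B{n+1}.
\end{equation}
In particular \eqref{eq:step} is trivial if $\mu_j\leqslant KB$.

Otherwise let $\fa=\cJ(\fb^{1/K})$. Subadditivity gives $f\in\fb\subseteq\cJ(\fb)\subseteq\fa^K$. By definition $v(\fa)>v(\fb)/K-A(v)$, so $\langle\fa^K\rangle\geqslant\mu_j-KB>0$ and $\fa$ is $\fm$-primary. Teissier's inequality $\langle\mathfrak c\rangle^{n+1}\leqslant e(\fb)^ne(\mathfrak c)$ from \cite{T2} gives
\[
\eps_K\geqslant e(\fa^K)\geqslant\mu_j(1-KB/\mu_j)^{n+1}\geqslant\mu_j-(n+1)KB.
\]
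With \eqref{eq:B} this proves \eqref{eq:step}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f\in\overline{\fa^k}$. Summing the inequality of Theorem \ref{thm:recursion} over the integer translates of $r$ gives $M_d+2M_{d-1}\geqslant kM_{d-1}$. Hence $M_{d-1}\leqslant3M_d/k$. The same theorem gives
\[
\rho_d\geqslant k\,\mathbf 1_{[0,1)}*\rho_{d-1}-M_{d-1},\qquad\rho_1\geqslant k\,e(\fa)\,\mathbf 1_{[0,1)}.
\]
Iterating, and using $M_{n+1}\leqslant2\mu$, we find
\[
\rho_{n+1}\geqslant e(\fa^k)N_{n+1}-\sum_{d=1}^nk^{n-d}M_d\geqslant e(\fa^k)N_{n+1}-\frac{3^{n+1}\mu}k.
\]
Integration over $[0,n+1]$ shows that the integers $e(\fa^k)$ are bounded. So $\eps_k$ is finite, and it is attained unless it is zero. For a suitable choice of $\fa$ (any choice if $\eps_k=0$), the first pair therefore satisfies
\begin{equation}\label{eq:pointwise}
\rho_{n+1}\geqslant eN_{n+1}-C\eta\mu.
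\end{equation}

For the second pair put $K=\lfloor(k-1)/((n+1)^2\log k)\rfloor$. If $K<3$, then $k$ is bounded in terms of $n$ and \eqref{eq:pointwise} follows from $\rho_{n+1}\geqslant0$. If $K\geqslant3$, Lemma \ref{lem:roots} gives $\eps_K\geqslant\mu_k-\mu/k$, and \eqref{eq:pointwise} follows from the case of the pair $(\eps_K,1/K)$.

The integer translates of $\rho_{n+1}$ add up to $\mu+\mu'$, and those of $N_{n+1}$ add up to $1$. Applying \eqref{eq:pointwise} at the $n$ other translates of $r$ in $(0,n+1)$, we get
\[
\rho_{n+1}(r)\leqslant eN_{n+1}(r)+\mu-e+\mu'+C\eta\mu.
\]
Integrate both bounds over $I$ and apply Proposition \ref{prop:density}.
\end{proof}

\begin{remark}\label{rem:sharp}
For the pair $(\eps_k,1/k)$, neither error term can be replaced by one of smaller order.

If $f=x_0^k+\dots+x_n^k$, then $\eps_k\geqslant k^{n+1}$ and all exponents lie in $\frac1k\Z$. Let $I$ be an open interval between two consecutive points of $\frac1k\Z$ near $(n+1)/2$. It contains no exponent, while $k^{n+1}\int_IN_{n+1}$ has the order of $\mu'=(k-1)^n$ and $\mu|I|/k=o(\mu')$. Note that $|I|\sim\mu^{-1/(n+1)}$.

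If $f=x_0^{kM}+x_1^k+\dots+x_n^k$, the ideal $\fa=(x_0^M,x_1,\dots,x_n)$ gives $\eps_k-\mu\geqslant n\mu/k$, while $\mu'=(k-1)^n$ does not depend on $M$. Taking $I=[0,n+1]$ and $M$ large shows that the term $\mu|I|/k$ is needed.

We do not know whether the logarithm is needed for the second pair.
\end{remark}

\section{The Saito weight of a limit distribution}

Limits written without a variable are taken along a given sequence of isolated singularities in $\C^{n+1}$. Every such sequence has a subsequence along which $D_f$ converges.

\begin{theorem}\label{thm:weight}
If $D_f\to\nu$, then
\[
\theta(\nu)=\lim_{r\to0^+}\frac{(n+1)!\,\nu([0,r])}{r^{n+1}}
=\lim_{k\to\infty}\limsup\frac{\mu_k}\mu=\lim_{k\to\infty}\limsup\frac{\eps_k}\mu.
\]
The same formulas hold with $\liminf$ in place of $\limsup$.
\end{theorem}

Thus the behaviour of $\nu$ near $0$ forces a lower bound for $\nu$ on all of $[0,n+1]$. The condition that the log-canonical threshold tends to zero is not sufficient for $\nu=N_{n+1}$ \cite{AAG}, but the right density of small exponents is. For the proof we need an upper bound for their number.

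\begin{lemma}\label{lem:edge}
For $k\geqslant1$ and $0<r<1/k$,
\[
\#\{\alpha_i\leqslant r\}\leqslant\frac{\mu_k}{(n+1)!}\Bigl(\frac r{1-kr}\Bigr)^{n+1}.
\]
\end{lemma}

\begin{proof}
Let $v$ be a divisorial valuation. The form $dg\wedge\bigwedge_{j\neq i}dx_j$ has order at least $v(g)-1$, so $v(\partial g/\partial x_i)\geqslant v(g)-A(v)$ for every $g\in\cO$. Hence $\fb=J_k$ satisfies $v(\fb)\geqslant v(f)-kA(v)$. Put $c=r/(1-kr)$. If $v(g)+A(v)>c\,v(\fb)$, then $(1+ck)(v(g)+A(v))>c\,v(f)$, that is, $v(g)+A(v)>r\,v(f)$. Thus $\cJ(\fb^c)\subseteq\cJ(f^r)$. By \eqref{eq:budur} it remains to prove, for $\fb\neq\cO$, that
\[
\dim\cO/\cJ(\fb^c)\leqslant c^{n+1}e(\fb)/(n+1)!.
\]

We degenerate to monomial ideals, as in \cite{dFEM}. A one-parameter subgroup of the torus degenerates $\fb^m$ to a monomial ideal $\fb_m$ of the same colength. Consider the multiplier ideal with exponent $c/m$ of the total family. It restricts to a copy of $\cJ(\fb^c)$ on a general fibre, and to an ideal containing $\cJ(\fb_m^{c/m})$ on the special fibre \cite[\S9.5]{La}. By upper semicontinuity,
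\[
\dim\cO/\cJ(\fb^c)\leqslant\dim\cO/\cJ(\fb_m^{c/m}).
\]
Let $P$ be the Newton polyhedron of $\fb_m$. By Howald's theorem \cite[Th.~9.3.27]{La}, if $x^u\notin\cJ(\fb_m^{c/m})$, then $u+(1,\dots,1)$ is not in the interior of $\frac cmP$. The whole cube $u+[0,1]^{n+1}$ then misses that interior. The complement of $P$ in the positive orthant has volume at most $\dim\cO/\fb_m$. So the right side above is at most $(c/m)^{n+1}\dim\cO/\fb^m$, and we let $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weight}]
The numbers $\liminf\mu_k/\mu$ and $\limsup\mu_k/\mu$ decrease with $k$; let $\theta_-\leqslant\theta_+$ be their limits. Letting $k\to\infty$ in Lemma \ref{lem:roots}, we get for every $K\geqslant3$
\begin{equation}\label{eq:eK}
\liminf\eps_K/\mu\geqslant\theta_-,\qquad\limsup\eps_K/\mu\geqslant\theta_+.
\end{equation}
If $\eps_K>0$, then $\mult f\geqslant K$, and $\mu'\leqslant\mu/(K-1)$ by \eqref{eq:teissier}. So in all cases Theorem \ref{thm:main} gives
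\[
D_f(I)\geqslant\frac{\eps_K}\mu\int_IN_{n+1}-\frac CK.
\]
Applying this to closed intervals and letting $K\to\infty$, we obtain
\[
\theta_+\leqslant\limsup_{K\to\infty}\limsup\frac{\eps_K}\mu\leqslant\theta(\nu).
\]
Put $q(r)=(n+1)!\,\nu([0,r])/r^{n+1}$. By definition $\theta(\nu)\leqslant q(r)$ for $0<r<1$. Lemma \ref{lem:edge} gives $q(r)\leqslant(1-kr)^{-n-1}\liminf\mu_k/\mu$ for $r<1/k$, so $\limsup_{r\to0}q(r)\leqslant\theta_-$. Hence $\theta_+=\theta(\nu)=\lim_{r\to0} q(r)=\theta_-$. The formulas with $\eps_k$ now follow from \eqref{eq:eK} and the last display.
\end{proof}

\begin{corollary}[Local limit theorem]\label{cor:local}
For a sequence of isolated hypersurface singularities in $\C^{n+1}$, the following are equivalent.
\begin{enumerate}
\item $D_f\to N_{n+1}$.
\item $\mu_k/\mu\to1$ for every $k$.
\item $\liminf\eps_k/\mu\geqslant1$ for every $k\geqslant3$.
\item $\mu\to\infty$ and, for every sequence of intervals $I\subseteq[0,n+1]$ with $|I|\,\mu/\mu'\to\infty$,
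\[
\#\{\alpha_i\in I\}=\mu\int_IN_{n+1}+o(\mu|I|).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{thm:weight} and the monotonicity of $\mu_k$ show that (1) implies (2). Lemma \ref{lem:roots} shows that (2) implies (3). Under (3) we have $\mult f\to\infty$, hence $\mu\to\infty$. Since $0\leqslant N_{n+1}\leqslant1$, Theorem \ref{thm:main} gives
\[
\frac1{\mu|I|}\Bigl|\#\{\alpha_i\in I\}-\mu\int_IN_{n+1}\Bigr|\leqslant\max\Bigl\{1-\frac{\eps_k}\mu,0\Bigr\}+\frac Ck+\frac{C\mu'}{\mu|I|}.
\]
As $k$ is arbitrary, (4) follows. Finally, by \eqref{eq:teissier}, condition (4) applies to each fixed interval of positive length, which gives (1).
\end{proof}

By \eqref{eq:teissier}, condition (4) covers all intervals with $|I|\,\mu^{1/(n+1)}\to\infty$. The first example of Remark \ref{rem:sharp} shows that its conclusion can fail when $|I|\sim\mu^{-1/(n+1)}$.

\section{Limit distributions for reduced plane curves}

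Let $n=1$. We let $p$ run over the centres of the minimal embedded resolution of $f$, the origin included, and write $m_p$ for the multiplicity of the strict transform at $p$. We write $p\to q$ if $p$ is proximate to $q$; see \cite{CA} for this terminology. For $m\geqslant2$, let $\nu_m$ be the probability density on $[0,2]$, symmetric about $1$, with
\[
\nu_m(s)=\frac{\lfloor ms\rfloor}{m-1}\qquad(0\leqslant s<1).
\]

\begin{theorem}\label{thm:curves}
Along a sequence of reduced plane curves with $\mu\to\infty$, the measures $D_f$ converge if and only if the limit
\[
\kappa_m=\lim\frac{m(m-1)\,\#\{p\mid m_p=m\}}\mu
\]
exists for every $m\geqslant2$. The limit distribution is then
\[
\nu=\theta N_2+\sum_{m\geqslant2}\kappa_m\nu_m,\qquad\theta=1-\sum_{m\geqslant2}\kappa_m,
\]
and $\theta$ is its Saito weight. Every sequence $\kappa_m\geqslant0$ with $\sum\kappa_m\leqslant1$ occurs.
\end{theorem}

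\begin{proof}
Put $\psi(x)=\int_0^x\lfloor y\rfloor\,dy$. We first show that
\begin{equation}\label{eq:curves}
\Bigl|\#\{\alpha_i\leqslant r\}-\sum_p\psi(rm_p)\Bigr|\leqslant\mult f\qquad(0<r<1).
\end{equation}
The order of $f$ along the exceptional curve of $p$ is $b_p=m_p+\sum_{p\to q}b_q$. In the basis of total transforms of the exceptional curves, $\lfloor r\Div f\rfloor$ has coefficients
\[
v_p=\lfloor rb_p\rfloor-\sum_{p\to q}\lfloor rb_q\rfloor=rm_p-\{rb_p\}+\sum_{p\to q}\{rb_q\}.
\]
By \eqref{eq:budur}, local vanishing and Riemann--Roch, $\#\{\alpha_i\leqslant r\}=\sum\binom{v_p}2=\sum\psi(v_p)$. The integer $v_p-\lfloor rm_p\rfloor$ is $0$ or $1$, except that it may be $2$ at a satellite point. Hence
\[
\psi(v_p)=\psi(rm_p)+\lfloor rm_p\rfloor(v_p-rm_p)+\tau_p,
\]
where $\tau_p\in\{0,1\}$ vanishes unless $p$ is satellite.

For any numbers $x_p$, the excesses $x_q-\sum_{p\to q}x_p$ add up to the value of $x$ at the origin minus the sum of its values at the satellite points. For $x_p=m_p$, and so also for $x_p=\lfloor rm_p\rfloor$, the excesses are non-negative. It follows that there are at most $\mult f$ satellite points, and that
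\[
\sum_p\lfloor rm_p\rfloor(v_p-rm_p)=-\sum_q\{rb_q\}\Bigl(\lfloor rm_q\rfloor-\sum_{p\to q}\lfloor rm_p\rfloor\Bigr)\in[-\mult f,0].
\]
This proves \eqref{eq:curves}.

Now $\psi(rm)=m(m-1)\int_0^r\nu_m$ for $m\geqslant2$, and $\psi(r)=0$. Milnor's formula gives $\mu=\sum m_p(m_p-1)+O(\mult f)$, and $\mult f\leqslant\sqrt\mu+1$. Since $\nu_m\to N_2$ uniformly, \eqref{eq:curves} and symmetry show that $D_f\to\nu$ whenever the limits $\kappa_m$ exist.

The jump of the density $\nu$ at $1/m$ is $\sum_{j\geqslant1}\kappa_{jm}/(jm-1)$. M\"obius inversion recovers the $\kappa_m$ from these jumps; it converges absolutely because $m$ has at most $m$ divisors and $\sum\kappa_m\leqslant1$. So if $D_f$ converges, all subsequential limits $(\kappa_m)$ coincide, and the limits exist.

We have $\nu_m\leqslant2N_2$, and $\nu_m=0$ on $[0,1/m)$. By dominated convergence $2\nu([0,r])/r^2\to\theta$, so $\theta=\theta(\nu)$ by Theorem \ref{thm:weight}.

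Finally, for $0=l_0<l_1<\dots<l_M$, the curve $\prod_{j=1}^M(y-x^{l_j})$ has $l_j-l_{j-1}$ infinitely near points of multiplicity $M-j+1$, for $1\leqslant j<M$. Letting these differences grow in prescribed ratios gives every finitely supported $(\kappa_m)$ with sum $1$. A diagonal argument gives the others.
\end{proof}

\begin{remark}
All the $\kappa_m$ vanish exactly when $\frac1\mu\sum_{m_p\geqslant2}m_p\to0$. For a branch, $\sum_pm_p=\beta_g+e_0-1$. At most $e_0$ centres have multiplicity one, since they are proximate to the last singular point. So $\beta_g-1\leqslant\sum_{m_p\geqslant2}m_p\leqslant2\beta_g$, and we recover Theorem \ref{thm:AAG}.

For $n\geqslant2$, adding $x_2^M+\dots+x_n^M$ with $M\to\infty$ convolves the limit with $N_{n-1}$, by the Thom--Sebastiani property of the spectrum. The first formula of Theorem \ref{thm:weight} shows that the Saito weight is unchanged. Hence every number in $[0,1]$ is a Saito weight in every dimension.
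\end{remark}

\end{document}
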